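\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\An}{\mathfrak A_n}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ex}{\operatorname{ex}}
\numberwithin{equation}{section}

\begin{document}
\title{A vanishing theorem for permutations of small support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20C30, 05E10; Secondary: 05E05, 11D72}
\keywords{symmetric groups, non-vanishing elements, zero-free columns, contents, vertex operators}

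\begin{abstract}
For large $n$, every non-identity permutation of $n$ letters that moves at most $c_0\log n/\log\log n$ of them is shown to be a zero of an irreducible character of the symmetric group. It follows that for $\gg X^{1/2}(\log X)^{3/10}$ integers $n\le X$ the identity gives the only zero-free column of the character table. This answers a question of Defant, Hariharan, Lau and Ono, with more values of $n$ than cores and self-conjugacy can supply. We also deduce that almost all symmetric and alternating groups have no non-trivial non-vanishing element of odd order.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An element of a finite group is called \emph{non-vanishing} if no irreducible complex character is zero on it, that is, if its column in the character table is zero-free. The study of such elements goes back to Isaacs, Navarro and Wolf \cite{INW}. The symmetric group $\Sn$ and the alternating group $\An$ have the same non-vanishing elements for $n\ge3$ \cite[Lemma 3.1]{MT}, and it is an open problem to describe them \cite{SZ}.

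The known restrictions come from cores and self-conjugate partitions \cite{MT,Du,DHLO}. For $n\geq 3$ a non-vanishing element of $\Sn$ has cycle type
\begin{align}\label{e:known}
(3^a,2^b,1^{n-3a-2b}),\qquad a\le w_3(n),\quad b\le w_2(n),\quad b\text{ even},
\end{align}
where $w_t(n)$ is the least $t$-weight of a partition of $n$. Let $D(n)$ be the number of zero-free columns. Duro \cite[Question 4.17]{Du} listed the first integers with $D(n)=1$. Defant, Hariharan, Lau and Ono \cite{DHLO} deduced from \eqref{e:known} that $D(n)\ll n^{3/4}$, conjectured that $D(n)\ll_\varepsilon n^\varepsilon$, and left open whether $D(n)=1$ infinitely often. They observed that an improvement of their bounds requires zeros that no core criterion detects, that is, zeros which are not of type III in the sense of Peluse and Soundararajan \cite{PS}. For example, \eqref{e:known} excludes a product of two disjoint transpositions only when $n$ or $n-2$ is a triangular number.

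In this paper we construct such zeros in all the remaining columns of small support. We prove that there is a constant $c_0>0$ such that, for all large $n$,
\begin{align}\label{e:main}
1\ne g\in\Sn\text{ non-vanishing}\quad\Longrightarrow\quad |\operatorname{supp}(g)|>c_0\frac{\log n}{\log\log n},
\end{align}
where $\operatorname{supp}(g)$ is the set of points moved by $g$ (see Theorem \ref{t:main}). In particular, no fixed permutation other than the identity is non-vanishing in infinitely many symmetric groups. From \eqref{e:main} we obtain
\begin{align}\label{e:count}
\#\{n\le X: D(n)=1\}\gg X^{1/2}(\log X)^{3/10}
\end{align}
(see Theorem \ref{t:count}), whereas \eqref{e:known} can establish $D(n)=1$ for only $O(X^{1/2})$ integers $n\le X$. We also show that for almost all $n$ the identity is the only non-vanishing element of odd order in $\Sn$ and $\An$ (see Corollary \ref{t:odd}). The conjecture $D(n)\ll_\varepsilon n^\varepsilon$ is not decided here.

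The normalized character value on a fixed cycle type is a polynomial in the power sums of the contents of the partition (see \cite{CGS}). Lee \cite{L} used the resulting relations among character values to rule out common zeros. We regard the polynomial as a Diophantine equation. Cores of \emph{other} sizes solve it modulo every integer, and a zero of a Hermite polynomial gives an approximate real solution. These are combined into an integer solution, which is then realized by a partition of $n$.

Section 2 fixes the notation. In Section 3 we derive the polynomial from the vertex operator realization of Schur functions and solve the congruences. Section 4 constructs partitions with prescribed content sums and proves \eqref{e:main}. The applications are given in Section 5, and an enumeration of trees is deferred to the appendix.

\section{Preliminaries about characters and cores}
We follow \cite[Ch.~I]{Mac} for symmetric functions and \cite[Ch.~2]{JK} for cores. Let $\chi^\la$ be the irreducible character of $\Sn$ indexed by $\la\vdash n$, and put $z^{\underline k}=z(z-1)\cdots(z-k+1)$. For a sequence $\rho=(k_1,\ldots,k_l)$ of positive integers with sum $K$, the \emph{normalized character} is
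\begin{align*}
\Ch_\rho(\la)=n^{\underline K}\,\frac{\chi^\la(\rho,1^{n-K})}{\chi^\la(1^n)}\quad(n\ge K),\qquad \Ch_\rho(\la)=0\quad(n<K).
\end{align*}

By the Murnaghan-Nakayama rule, $\Ch_\rho(\la)=0$ if the number of parts of $\rho$ equal to $t$ exceeds the $t$-weight of $\la$. Adding $tj$ boxes to the first row of a $t$-core gives a partition of $t$-weight $j$. The sizes of $2$-cores are the triangular numbers. There is a $3$-core of size $m$ if and only if $3m+1$ is \emph{Loeschian}, i.e.\ of the form $x^2+xy+y^2$. For $t\ge4$ there are $t$-cores of every size \cite{GO}. Finally, every $n\ge3$ has a self-conjugate partition, whose character vanishes on odd permutations. These facts give \eqref{e:known}.

The box in row $i$ and column $j$ has \emph{content} $c=j-i$. The \emph{$\beta$-set} of $\la$ is $\{\la_i-i:i\ge1\}$. Adding a box of content $c$ replaces the element $c-1$ of this set by $c$. We write
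\begin{align*}
x_j(\la)=\sum_{\square\in\la}c(\square)^j,\qquad\text{so that } x_0(\la)=|\la|,
\end{align*}
and $x(\la)=(x_0(\la),\ldots,x_r(\la))$ when $r$ is understood.

For $x=(x_0,\ldots,x_r)$ and $j\le r$, let $m_j(x)$ be obtained from the polynomial $\binom zj$ by replacing each $z^i$ with $x_i$. Then $m_j(x(\la))=\sum_\square\binom{c(\square)}j$, the numbers $m_0(x),\ldots,m_r(x)$ determine $x$, and
\begin{align}\label{e:mj}
|m_j(x)|\le\max_{i\le j}|x_i|.
\end{align}
Call $x\in\Z^{r+1}$ \emph{admissible} if all $m_j(x)$ are integers. The admissible vectors form a group containing $r!\,\Z^{r+1}$ and every $x(\la)$.

The Hermite polynomials are defined by $\sum_iH_i(z)t^i/i!=e^{zt-t^2/2}$. They satisfy $H_{i+1}=zH_i-iH_{i-1}$, and their zeros are real and interlace. Let $\xi$ be the largest zero of $H_\nu$. Then $\xi=0$ for $\nu=1$, and $1\le\xi\le2\sqrt\nu$ for $\nu\ge2$. Interlacing gives $H_i(\xi)>0$ for $i<\nu$, so the recurrence gives $\xi H_i(\xi)\ge H_{i-1}(\xi)$ for $1\le i<\nu$. Therefore
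\begin{align}\label{e:hermite}
H_i(\xi)\ge(2\sqrt\nu)^{-i}\qquad(0\le i<\nu).
\end{align}

\section{A content formula for normalized characters}
\subsection{Vertex operators and the Frobenius formula}
The Schur functions are generated by the vertex operator
\begin{align*}
S(z)=\exp\Big(\sum_{m\ge1}\frac{p_m}mz^m\Big)\exp\Big(-\sum_{m\ge1}\frac{\partial}{\partial p_m}z^{-m}\Big)=\sum_{m\in\Z}S_mz^m,
\end{align*}
in the sense that $S_{\alpha_1}\cdots S_{\alpha_N}.1=s_\alpha:=\det(h_{\alpha_i-i+j})$ for $\alpha\in\Z^N$ (see \cite{J} and \cite[Ch.~I, \S5, Ex.~29]{Mac}). The adjoint $p_k^\perp=k\,\partial/\partial p_k$ of multiplication by $p_k$ satisfies $[p_k^\perp,S_m]=S_{m-k}$. Hence, for $N\ge l(\la)$ and with $\epsilon_i$ the $i$th unit vector,
\begin{align}\label{e:adjoint}
p_k^\perp s_\la=\sum_{i=1}^Ns_{\la-k\epsilon_i}.
\end{align}

Let $\ex$ be the specialization $p_m\mapsto\delta_{m,1}$. With $\beta_i=\alpha_i-i$ and $1/m!=0$ for $m<0$, we have
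\begin{align}\label{e:ex}
\ex(s_\alpha)=\frac{\prod_{i<j}(\beta_i-\beta_j)}{\prod_i(\beta_i+N)!},\qquad
\Ch_\rho(\la)=\frac{\ex(p_{k_l}^\perp\cdots p_{k_1}^\perp s_\la)}{\ex(s_\la)}.
\end{align}
Now take $\beta_i=\la_i-i$ and put
\begin{align}\label{e:Phi}
\Phi_k(z;\la)&=(z+N)^{\underline k}\prod_{i=1}^N\frac{z-\beta_i-k}{z-\beta_i}
=z^{\underline k}\prod_{\square\in\la}\frac{(z-c-k)(z-c+1)}{(z-c)(z-c-k+1)},
\end{align}
where $c=c(\square)$. The second form follows from the first by adding boxes one at a time. For $i<j$ let
\begin{align*}
g_{ij}=\frac{k_ik_j}{(z_j-z_i+k_i)(z_j-z_i-k_j)}.
\end{align*}
We expand $\Phi_k(z;\la)$ in descending powers of $z$, and $g_{ij}$ in descending powers of $z_j$. The symbol $\Res$ means taking successively the coefficients of $z_l^{-1},\ldots,z_1^{-1}$. The next statement is a form of the generalized Frobenius formula of Rattan and \'Sniady \cite{RS}.

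\begin{prop}\label{p:frob}
For every partition $\la$,
\begin{align}\label{e:frob}
\Ch_\rho(\la)=\frac{(-1)^l}{k_1\cdots k_l}\Res\prod_{i=1}^l\Phi_{k_i}(z_i;\la)\prod_{i<j}(1+g_{ij}).
\end{align}
\end{prop}
\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. By \eqref{e:ex}, the quotient $\ex(s_{\la-k_1\epsilon_i})/\ex(s_\la)$ is $-1/k_1$ times the residue of $\Phi_{k_1}(z;\la)$ at $\beta_i$. If $s_{\la-k_1\epsilon_i}\ne0$, then it equals $\pm s_\mu$, where the $\beta$-set of $\mu$ is obtained by replacing $\beta_i$ with $\beta_i-k_1$. In that case
\begin{align*}
\Phi_{k_j}(z_j;\mu)=\Phi_{k_j}(z_j;\la)\,(1+g_{1j})|_{z_1=\beta_i}\qquad(j\ge2).
\end{align*}
The inductive hypothesis gives $\Ch_{(k_2,\ldots,k_l)}(\mu)=G(\beta_i)$, where $G(z_1)$ is the polynomial obtained by extracting the coefficients of $z_l^{-1},\ldots,z_2^{-1}$ from
$\prod_{j\ge2}(-\Phi_{k_j}(z_j;\la)/k_j)\prod_{i<j}(1+g_{ij})$.
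By \eqref{e:adjoint}, $\Ch_\rho(\la)$ is the sum of the finite residues of $-\Phi_{k_1}(z_1;\la)G(z_1)/k_1$. This sum is the coefficient of $z_1^{-1}$ in the expansion at infinity.
\end{proof}

\subsection{Computation of $\Ch_{(3^a,2^b)}$ via cumulants}
Give the variable $x_j$ the \emph{weight} $j+2$, and let $\|f\|$ be the sum of the absolute values of the coefficients of a polynomial $f$. By \eqref{e:Phi},
\begin{align*}
\Phi_k(z;\la)&=z^{\underline k}\exp\Big(\sum_{h\ge2}\frac{\Lambda_{k,h}}hz^{-h}\Big),\\
\Lambda_{k,h}&=\sum_{\square\in\la}\big(c^h+(c+k-1)^h-(c+k)^h-(c-1)^h\big).
\end{align*}
Here $\Lambda_{k,h}$ is an integral linear form in $x_0(\la),\ldots,x_{h-2}(\la)$, and $\|\Lambda_{k,h}\|\le4^{h+1}$ for $k\le3$. So for $k\le3$ we can write $\Phi_k=\sum_{m\ge0}\phi_{k,m}z^{k-m}$, where $\phi_{k,m}$ is a polynomial in the $x_j$ of weight at most $m$, and
\begin{align}\label{e:phi}
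m!\,\phi_{k,m}\in\Z[x_0,x_1,\ldots],\qquad\|\phi_{k,m}\|\le[t^m](1-4t)^{-6}\le24^m.
\end{align}

Let $F_{a,b}\in\mathbb Q[x_0,x_1,\ldots]$ be the right side of \eqref{e:frob} for $\rho=(3^a,2^b)$. The product $\prod_{i<j}(1+g_{ij})$ is a sum over the graphs on $\{1,\ldots,l\}$. Let $\kappa_{a,b}$ be the contribution of the connected graphs. Splitting a graph into components gives
\begin{align}\label{e:cumulant}
\sum_{a,b\ge0}F_{a,b}\frac{t_3^a\,t_2^b}{a!\,b!}=\exp\Big(\sum_{(h,i)\ne(0,0)}\kappa_{h,i}\frac{t_3^h\,t_2^i}{h!\,i!}\Big).
\end{align}
Equivalently, $F_{a,b}$ is a sum of products of the $\kappa_{h,i}$ over the set partitions of the $a+b$ cycles. We call $2h+i$ the \emph{order} of $\kappa_{h,i}$.

The degree bound in the following proposition is known from the work of \'Sniady \cite{Sn}, and a formula equivalent to (3) is proved in \cite[\S2]{L}. We include the proofs because we also need the uniform bounds in (2).

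\begin{prop}\label{p:kappa}
Let $(h,i)\ne(0,0)$, and put $d=2h+i$, $l=h+i$ and $K=d+l$.
\begin{enumerate}
\item $\kappa_{h,i}$ has weight at most $d+2$. So it involves only $x_0,\ldots,x_d$, and $x_d$ occurs only in a linear term $\gamma_{h,i}x_d$.
\item $3^h2^i(d+2)!\,\kappa_{h,i}$ has integer coefficients, and $\|\kappa_{h,i}\|\le(2d)^{Cd}$ for an absolute constant $C$.
\item $\gamma_{h,i}=(-1)^{l-1}3^h2^i(K-1)!/d!$, which is a nonzero integer.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A connected graph has at least $l-1$ edges, and every monomial in the expansion of an edge factor has total degree at most $-2$. So $\prod_j\phi_{k_j,m_j}z_j^{k_j-m_j}$ contributes only if $K-\sum m_j-2(l-1)\ge-l$, that is, if $\sum m_j\le d+2$.

(2) The first claim now follows from \eqref{e:phi}. For the second, compute $\Res$ by integrating over the circles $|z_j|=10j$. All the expansions of edge factors converge there, and $|g_{jj'}|\le(j'-j)^{-2}$. Thus the sum over connected graphs has absolute value at most $e^{2l}$. There are at most $2^{d+2+l}$ relevant tuples $(m_j)$, and each contributes a polynomial of norm at most $24^{d+2}(10l)^{4l}e^{2l}$. Since $l\le d$, the bound follows.

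(3) Evaluate at the one-row partition $(n)$. Then $x_j$ is a polynomial in $n$ with leading term $n^{j+1}/(j+1)$. By (1), the coefficient of $n^{d+1}$ in $\kappa_{h,i}$ is $\gamma_{h,i}/(d+1)$. On the other hand,
\begin{align*}
\Ch_\rho((n))=n^{\underline K}=\sum_{\pi\in\mathfrak S_K}(-1)^{K-\operatorname{cyc}(\pi)}n^{\operatorname{cyc}(\pi)},
\end{align*}
where $\operatorname{cyc}(\pi)$ is the number of cycles. Divide the $K$ points into blocks of sizes $k_1,\ldots,k_l$. Attach to $\pi$ the bipartite graph whose vertices are the blocks and the cycles of $\pi$, and whose edges are the $K$ points. Since \eqref{e:cumulant} determines the $\kappa$'s from the $F$'s, the value of $\kappa_{h,i}$ is the part of the sum in which this graph is connected. For such $\pi$ we have $\operatorname{cyc}(\pi)\le K-l+1=d+1$, with equality exactly for trees. The number of $\pi$ giving a tree is
\begin{align}\label{e:trees}
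k_1\cdots k_l\,\frac{(K-1)!}{(K-l+1)!},
\end{align}
as we verify in the appendix. Each of them has sign $(-1)^{l-1}$.
\end{proof}

From now on {\it we assume that $(a,b)\ne(0,0)$ and $b$ is even}, and we write
\begin{align*}
r=2a+b,\qquad F=F_{a,b},\qquad\gamma=\gamma_{a,b},\qquad Q=3^a2^b(3r)!.
\end{align*}
Propositions \ref{p:frob} and \ref{p:kappa}, together with \eqref{e:cumulant}, give the following.

\begin{cor}\label{c:F}
We have $\Ch_{(3^a,2^b)}(\la)=F(x(\la))$ for all $\la$. Moreover $QF\in\Z[x_0,\ldots,x_r]$, and $F-\gamma x_r$ does not involve $x_r$.
\end{cor}

\begin{exmp}
Direct expansion gives
\begin{equation}\label{e:low}
\begin{gathered}
\kappa_{0,1}=2x_1,\qquad\kappa_{1,0}=3x_2-\tfrac32x_0(x_0-1),\\
\kappa_{0,2}=-12x_2+4x_0(x_0-1).
\end{gathered}
\end{equation}
So $F_{0,2}=4\big(x_1^2-3x_2+x_0(x_0-1)\big)$. For $\la=(5,2,2)$ we have $x(\la)=(9,6,36)$, and hence $\chi^\la(2^2,1^5)=0$. The $2$-weight of $\la$ is $4$, so this zero comes from cancellation.
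\end{exmp}

\subsection{Solvability of the congruences}
\begin{lem}\label{l:runs}
Let $p$ be an odd prime and $b\ge\max(4,(p-1)/2)$. Then any $b$ consecutive integers include a nonzero square modulo $p$.
\end{lem}
\begin{proof}
For $p=3,5,7,11,13,17$, the longest runs without a nonzero square have lengths $2,2,3,3,4,3$. For $p\ge19$, the squares $1,4,\ldots,\lfloor\sqrt p\rfloor^2$ show that such a run has length at most $2\sqrt p<(p-1)/2$.
\end{proof}

\begin{prop}\label{p:local}
Let $n\ge1$ and let $M$ be a positive multiple of $r!$. There is an admissible $y\in\Z^{r+1}$ with $y_0=n$ and $QF(y)\equiv0\pmod M$.
\end{prop}
\begin{proof}
Let $p^e$ exactly divide $M$. By the Chinese remainder theorem, it is enough to find an integer vector $y$ such that
\begin{align*}
y_0\equiv n,\quad QF(y)\equiv0\pmod{p^e},\qquad m_0(y),\ldots,m_r(y)\text{ are $p$-integral}.
\end{align*}
Each of the following three conditions provides one.

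(I) \emph{$p\nmid3(n-3j)+1$ for some $0\le j<a$.} By Dirichlet's theorem there is a prime $q\equiv3(n-3j)+1\pmod{3p^e}$. It is Loeschian since $q\equiv1\pmod3$, so there is a $3$-core of size $(q-1)/3\equiv n-3j\pmod{p^e}$. Add $3j$ boxes to its first row. The resulting partition $\mu$ has $3$-weight less than $a$, so $y=x(\mu)$ works.

(II) \emph{For some $0\le j<b$, either $p=2$ or $8(n-2j)+1$ is a nonzero square modulo $p$.} Then $z^2\equiv8(n-2j)+1\pmod{8p^e}$ for some odd $z$, and $(z^2-1)/8$ is the size of a $2$-core. Add $2j$ boxes to its first row and conclude as in (I).

(III) \emph{$p\ge\max(5,3a+2b)$.} Then $p\nmid\gamma\,r!$. At the one-row partition $(n)$, the polynomial $F$ takes an integer value. By Corollary \ref{c:F}, we can make this value divisible by $p^e$ by changing $x_r$.

If $a\ge2$, then (I) holds with $j=0$ or $j=1$. If $(a,b)=(1,0)$, take $y=(n,\binom n2,\binom n2)$. So assume $a\le1$ and $b\ge2$. The prime $2$ is covered by (II), and the primes $p\ge2b+3$ by (III).

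Let $p\le2b+1$ be odd. The classes $(8(n-2j)+1)/16$ for $0\le j<b$ are consecutive modulo $p$. Thus (II) holds for $b\ge4$ by Lemma \ref{l:runs}. We are left with $b=2$ and $p\in\{3,5\}$. If $a=1$, then (I) holds unless $p=5$ and $n\equiv3\pmod5$, in which case (II) holds with $j=1$. If $a=0$ and $p=5$, then (III) holds. If $a=0$ and $p=3$, choose $y_1\in\{0,1\}$ with $3\mid y_1^2+n(n-1)$, and put $y_0=n$ and $y_2=(y_1^2+n(n-1))/3$.
\end{proof}

\section{A vanishing theorem for permutations of small support}
Throughout this section $n$ is large and $2\le r\le c_0\log n/\log\log n$. The constants implied by $O$ and $\asymp$ are absolute. We write $U\preceq V$, or $U=O^*(V)$, if $|U|\le r^{Cr}V$ for an absolute constant $C$. Only finitely many constants $C$ occur, and none depends on $c_0$. We choose $c_0$ so small that all the factors $r^{Cr}$ are at most $n^{0.001}$.

\subsection{Partitions with prescribed content sums}
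Call a finite set $E\subset\Z$ \emph{separated} if it contains no two consecutive integers. Put
\begin{align*}
m_j(E)=\sum_{c\in E}(-1)^c\binom cj,\qquad f_E(q)=\sum_{c\in E}(-q)^c=\sum_{j\ge0}m_j(E)(q-1)^j.
\end{align*}
We say that $E$ has \emph{type} $(j,N)$ if $m_j(E)=N$ and $m_i(E)=0$ for $i<j$. Translation by an even integer preserves the type. The next lemma uses repeated differencing, as in the classical constructions for the Prouhet-Tarry-Escott problem.

\begin{lem}\label{l:sets}
Let $j\ge0$, $T\ge200^j$ and $|N|\le T^j$ be integers. There is a separated set of type $(j,N)$ with at most $12^j$ elements, all of absolute value at most $7jT+1$.
\end{lem}
\begin{proof}
For $j=0$ take $\emptyset$, $\{0\}$ or $\{1\}$. For $j\ge1$ write $N=TN'+N''$ with $|N'|\le T^{j-1}$ and $|N''|\le T$. By induction there are sets $E_1$ and $E_2$ of types $(j-1,N')$ and $(j-1,1)$. Put $d_1=T$ and $d_2=N''$.

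For $t=1,2$ take $h_t\in\{2,3\}$ with $h_t\equiv d_t\pmod2$. We choose integers $u_{t,1},\ldots,u_{t,2h_t}$ with
\begin{align*}
u_{t,i}\equiv i\pmod2,\qquad\sum_i(-1)^iu_{t,i}=d_t.
\end{align*}
The first $2h_t-1$ of them are chosen freely in $[0,2T)$, with $T$ choices each. The last is then determined; it is even and has absolute value at most $7T$. We have $\sum_i(-q)^{u_{t,i}}\equiv d_t(q-1)$ modulo $(q-1)^2$. So if the translates $E_t+u_{t,i}$ are at pairwise distance at least $2$, their union has all the required properties.

There are at most $66$ pairs of translates. For each pair, the difference of the two shifts must avoid at most $3\cdot144^{j-1}$ values. This difference is a non-constant affine function of the free parameters. Hence the proportion of bad choices is at most $198\cdot144^{j-1}/T<1$.
\end{proof}

Put $L=n^{2/3}$. Let $k$ be the largest even integer with $k(k+1)/2\le n-L$, and let $J=n-k(k+1)/2$. Then $k\sim\sqrt{2n}$ and $J=L+O(\sqrt n)$. For nonnegative integers $u,v$ with $u+v=J$, let $\la^u\vdash n$ be the staircase $(k,k-1,\ldots,1)$ with $u$ boxes added to its first row and $v$ boxes added to its first column. Define
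\begin{gather*}
\mathcal B_u=\{x\in\mathbb R^{r+1}:x_0=n,\ |x_j-x_j(\la^u)|\le R_j\text{ for }1\le j\le r\},\\
R_1=n^{0.7},\qquad R_2=n^{1.4},\qquad R_j=n^{1.8}\quad(j\ge3).
\end{gather*}

\begin{prop}\label{p:realize}
Every admissible vector in $\mathcal B_u$ equals $x(\la)$ for some $\la\vdash n$.
\end{prop}
\begin{proof}
In the interval $[1-k,k-2]$, the $\beta$-set of $\la^u$ consists exactly of the odd integers. Let $E\subset[2-k,k-2]$ be separated. The transpositions $(c-1,c)$ for $c\in E$ are disjoint. Applying them to the $\beta$-set adds a box of content $c$ for each even $c\in E$, and removes a box of content $c$ for each odd $c\in E$. This changes $m_j$ by $m_j(E)$.

Given an admissible $x\in\mathcal B_u$, put $N_j=m_j(x-x(\la^u))$. It is therefore enough to find such an $E$ with $m_j(E)=N_j$ for $0\le j\le r$. Let
\begin{align*}
P=\lfloor n^{0.45}\rfloor,\qquad W_j=(120r)^j\lfloor n^{0.49}\rfloor.
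\end{align*}
Then $N_0=0$, and $|N_j|\le R_j\le PW_0^j$ for $j\geq1$ by \eqref{e:mj}. Starting from $E_0=\emptyset$, we construct separated sets $E_j\subset[-W_j,W_j]$ with
\begin{align*}
|E_j|\le P(12+\cdots+12^j),\qquad m_i(E_j)=N_i\quad(i\le j).
\end{align*}

Suppose that $E_{j-1}$ is given, and put $T=12W_{j-1}$. Since $|\binom cj|\le|c|^j$ for $c\in\Z$,
\begin{align*}
|N_j-m_j(E_{j-1})|\le PW_0^j+|E_{j-1}|W_{j-1}^j\le PT^j.
\end{align*}
Write $N_j-m_j(E_{j-1})$ as a sum of $P$ integers $N$ with $|N|\le T^j$. For each of them take a set of type $(j,N)$ from Lemma \ref{l:sets}. Adjoin these sets to $E_{j-1}$ one at a time, translating each by an even integer in $[0,2T)$ so that it lies at distance at least $2$ from the elements already chosen. This is possible, because at most $3P\cdot12^{2j+1}<T$ of the $T$ translations are forbidden. The new elements have absolute value at most $7jT+1+2T\le W_j$, so we obtain $E_j$.

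Finally $W_r\le n^{0.491}\le k-2$, and we take $E=E_r$.
\end{proof}

\subsection{Estimates for $F$ and its derivatives}
The added boxes of $\la^u$ have contents $k,\ldots,k+u-1$ and $-k,\ldots,-(k+v-1)$. The squares of the contents of the staircase sum to $k^4/12+O(k^3)$. Hence
\begin{equation}\label{e:centre}
\begin{aligned}
x_1(\la^u)&=(u-v)\big(k+\tfrac{J-1}2\big),\\
x_2(\la^u)&=\tfrac13(n^2+u^3+v^3)+O(n^{11/6}),\\
x_4(\la^u)&=\tfrac15(u^5+v^5)+O(n^{19/6}).
\end{aligned}
\end{equation}
We write $\partial_j=\partial/\partial x_j$.

\begin{lem}\label{l:size}
Let $\kappa_{h,i}$ have order $d\le r$. On every $\mathcal B_u$ we have
\begin{align*}
\kappa_{h,i}\preceq L^{d+1},\qquad\partial_j\kappa_{h,i}\preceq L^{d-j}\quad(1\le j\le d).
\end{align*}
If $r\ge4$, then also $\kappa_{2,0}=-45x_4+O(L^{9/2})$.
\end{lem}
\begin{proof}
The staircase contributes $0$ to $x_1$, and at most $n(2n)^{j/2}\le2^jL^{j+1}$ to $|x_j|$ for $j\ge2$. The added boxes contribute at most $(2L)^{j+1}$, and $R_j\le L^{j+1}$. So $|x_j|\le(3L)^{j+1}$ for $j\ge1$, while $x_0=L^{3/2}$.

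Consequently a monomial of weight $w$, with $e$ factors $x_0$ and $g$ other factors, is at most $3^wL^{w-g-e/2}$ in absolute value. Apart from $1$ and $x_0$, which are at most $L^2$, every monomial has $g+e/2\ge1$. The first bound now follows from Proposition \ref{p:kappa}. The second holds because $\partial_j\kappa_{h,i}$ has weight at most $d-j$. For the last claim, $\gamma_{2,0}=-45$, and every monomial of weight at most $6$ other than $x_4$ is $O(L^{9/2})$.
\end{proof}

We distinguish two cases and define $\delta,\nu,\sigma,A,B$ as follows.
\begin{center}
\begin{tabular}{l|ccccc}
 & $\delta$ & $\nu$ & $\sigma$ & $A$ & $B$\\ \hline
{\bf Case 1:} $b\ge2$ & $1$ & $b$ & $L^{3/2}$ & $\kappa_{0,1}$ & $-\kappa_{0,2}$\\
{\bf Case 2:} $b=0$ & $2$ & $a$ & $L^{5/4}$ & $\kappa_{1,0}$ & $-\kappa_{2,0}$
\end{tabular}
\end{center}
When $(a,b)=(1,0)$ we put $B=L^5$ instead. Thus $\sigma^\delta$ equals $n$ in Case 1 and $n^{5/3}$ in Case 2. In both cases
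\begin{align}\label{e:ratio}
(L/\sigma)^\delta=n^{-1/3}.
\end{align}
Let $\xi$ be the largest zero of $H_\nu$.

\begin{lem}\label{l:choice}
There is an integer $u\in[J/2,J]$ such that on $\mathcal B_u$
\begin{align*}
B\asymp\sigma^{2\delta},\qquad A/\sqrt B=\xi+O^*(n^{-1/4}),
\end{align*}
and in Case 1 also $-\kappa_{1,0}\asymp\sigma^2$. The error term is $O^*(n^{-1/3})$ at the points of $\mathcal B_u$ with $|x_\delta-x_\delta(\la^u)|\le n^{1/2}$.
\end{lem}
\begin{proof}
By \eqref{e:low}, \eqref{e:centre} and Lemma \ref{l:size}, we have $B\sim4(u^3+v^3)$ in Case 1, and $B\sim9(u^5+v^5)$ in Case 2 with $a\ge2$. So $B\asymp\sigma^{2\delta}$ for all $u$.

When $u$ increases by one, $x_j(\la^u)$ changes by $O(L^j)$ for $j\le4$. Thus $A$ changes by $O(L^\delta)=O(\sigma^\delta n^{-1/3})$, and $B$ is multiplied by $1+O(n^{-1/3})$. Therefore $A-\xi\sqrt B$, evaluated at $x(\la^u)$, changes by $O^*(\sigma^\delta n^{-1/3})$.

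This quantity is negative for $u=\lceil J/2\rceil$ and positive for $u=J$. Indeed, in Case 1 we have $\xi\ge1$, while $A=O(L)$ at the first point and $A\sim L^2$ at the second. In Case 2 we have $A\sim-n^2/4$ at the first point and $A\sim n^2/2$ at the second. So for some $u$ we have $A/\sqrt B=\xi+O^*(n^{-1/3})$ at $x(\la^u)$.

Moving within $\mathcal B_u$ multiplies $B$ by $1+O(n^{-1/3})$ and changes $A$ by $O(|x_\delta-x_\delta(\la^u)|)$. Since $R_\delta\le\sigma^\delta n^{-1/4}$, both estimates for $A/\sqrt B$ follow. In Case 1, the bound $A\preceq n$ gives $u-v\preceq n^{1/3}$. Then $u^3+v^3\sim n^2/4$, and hence $\kappa_{1,0}\sim-n^2/4$.
\end{proof}

We fix this $u$ and write $\mathcal B=\mathcal B_u$. Hermite polynomials enter the next proof for the same reason as in Kerov's central limit theorem \cite{IO}: the higher cumulants are negligible.

\begin{prop}\label{p:real}
\begin{enumerate}
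\item If $x\in\mathcal B$ and $|x_\delta-x_\delta(\la^u)|\le n^{1/2}$, then $F(x)\preceq\sigma^rn^{-1/3}$.
\item For $j=\delta,2\delta,\ldots,r$ we have $\sigma^{r-j}\preceq|\partial_jF|\preceq\sigma^{r-j}$ on $\mathcal B$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h\le a$ and $i\le b$. By \eqref{e:cumulant}, $F_{h,i}$ is a sum of at most $r^r$ products of $\kappa$'s whose orders add up to $2h+i$. All these orders are multiples of $\delta$. A factor of order $d\le2\delta$ is $O^*(\sigma^d)$ by Lemma \ref{l:choice}. A factor of order $d\ge3\delta$ is $O^*(L^{d+1})=O^*(\sigma^dn^{-1/3})$ by Lemma \ref{l:size}. Keeping only the products with no factor of the second kind, we get on $\mathcal B$
\begin{equation}\label{e:approx}
\begin{aligned}
F_{h,i}&=\kappa_{1,0}^h\,B^{i/2}H_i(A/\sqrt B)+O^*(\sigma^{2h+i}n^{-1/3})&&\text{in Case 1},\\
F_{h,0}&=B^{h/2}H_h(A/\sqrt B)+O^*(\sigma^{2h}n^{-1/3})&&\text{in Case 2}.
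\end{aligned}
\end{equation}
For $i\le r$, both $H_i$ and $H_i'$ are $O^*(1)$ on $[\xi-1,\xi+1]$. So $F_{h,i}\preceq\sigma^{2h+i}$, and (1) follows from Lemma \ref{l:choice} and $H_\nu(\xi)=0$.

For (2), differentiate \eqref{e:cumulant} to get
\begin{align*}
\partial_jF=\sum_{(h,i)\neq(0,0)}\binom ah\binom biF_{a-h,b-i}\,\partial_j\kappa_{h,i}.
\end{align*}
The terms with $2h+i<j$ vanish. By Lemma \ref{l:size} and \eqref{e:ratio}, those with $2h+i>j$ contribute $O^*(\sigma^{r-j}n^{-1/3})$. In the remaining terms $\partial_j\kappa_{h,i}=\gamma_{h,i}$. Insert \eqref{e:approx} and replace $A/\sqrt B$ by $\xi$. Up to an error $O^*(\sigma^{r-j}n^{-1/4})$, the derivative $\partial_jF$ is then
\begin{align*}
&\sum_{2h+i=j}\binom ah\binom bi\gamma_{h,i}\,\kappa_{1,0}^{a-h}B^{(b-i)/2}H_{b-i}(\xi)&&\text{in Case 1},\\
&\binom a{j/2}\gamma_{j/2,0}\,B^{(a-j/2)/2}H_{a-j/2}(\xi)&&\text{in Case 2}.
\end{align*}
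This gives the upper bound. In Case 2 the lower bound follows from \eqref{e:hermite}.

In Case 1, every nonzero summand has the same sign, namely
\begin{align*}
(-1)^{h+i-1}(-1)^{a-h}=(-1)^{a+j-1}.
\end{align*}
Moreover some summand has $1\le i\le b$ and $0\le h\le a$. Indeed, take $i=j$ if $j\le b$, and otherwise take the $i\in\{b-1,b\}$ with $i\equiv j\pmod2$. Applying \eqref{e:hermite} to this summand gives the lower bound.
\end{proof}

\subsection{Construction of the zeros}
\begin{thm}\label{t:main}
There are constants $c_0>0$ and $n_0$ with the following property. If $n\ge n_0$ and $1\ne g\in\Sn$ moves at most $c_0\log n/\log\log n$ points, then $\chi^\la(g)=0$ for some $\la\vdash n$.
\end{thm}
\begin{proof}
By \eqref{e:known} we may assume that $g$ has type $(3^a,2^b,1^{n-3a-2b})$ with $b$ even. Then $2\le r\le|\operatorname{supp}(g)|$. Put $M=r!\,Q|\gamma|$, so that $M\preceq1$, and take $y$ as in Proposition \ref{p:local}. Choose $x\equiv y\pmod M$ with $x_0=n$ and $|x_j-x_j(\la^u)|\le M$ for all $j$. Then $F(x)\preceq\sigma^rn^{-1/3}$ by Proposition \ref{p:real}(1).

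We correct the coordinates $x_j$ for $j=\delta,2\delta,\ldots,r$ in turn, changing each of them once. At step $j$ we claim that there is a real $t$ with
\begin{align}\label{e:step}
F(x+t\epsilon_j)=0,\qquad t\preceq|F(x)|/\sigma^{r-j},\qquad|t|\le R_j/2.
\end{align}
If $j<r$, we then add to $x_j$ a multiple of $M$ nearest to $t$. The new vector lies in $\mathcal B$ and is congruent to $y$ modulo $M$. By the upper bound in Proposition \ref{p:real}(2), it satisfies $F(x)\preceq\sigma^{r-j}$. The constant here does not depend on the earlier steps.

To prove \eqref{e:step}, note that at the first step
\begin{align*}
|F(x)|/\sigma^{r-\delta}\preceq\sigma^\delta n^{-1/3}=n^{2\delta/3},\qquad R_\delta=n^{0.7\delta}.
\end{align*}
At a later step $|F(x)|/\sigma^{r-j}\preceq\sigma^\delta$. In Case 1 we have $\sigma^\delta=n$ and $R_j\ge n^{1.4}$, and in Case 2 we have $\sigma^\delta=n^{5/3}$ and $R_j=n^{1.8}$. So in every instance $|F(x)|/\sigma^{r-j}\preceq n^{-1/30}R_j$. The segment $x+t\epsilon_j$, $|t|\le R_j/2$, lies in $\mathcal B$. Hence \eqref{e:step} follows from the lower bound in Proposition \ref{p:real}(2) and the intermediate value theorem.

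At the last step $j=r$, Corollary \ref{c:F} gives $t=-F(x)/\gamma$. Since $QF(x)\equiv QF(y)\equiv0\pmod M$, this $t$ is an integer multiple of $r!$. Thus $x+t\epsilon_r$ is an admissible zero of $F$ in $\mathcal B$. By Proposition \ref{p:realize} it equals $x(\la)$ for some $\la\vdash n$, and then $\chi^\la(g)=0$.
\end{proof}

\begin{rem}
Every partition satisfies
\begin{align*}
\sum_{\square\in\la}(-1)^{c(\square)}\equiv\sum_{j\le r}(-2)^jm_j(x(\la))\pmod{2^{r+1}}.
\end{align*}
For $\la\vdash n$ the left side takes at most $n+1$ values. On admissible vectors with $x_0=n$, the right side runs through $2^r$ residue classes. So once $2^r>n+1$, some congruence classes of admissible vectors are not attained by partitions of $n$. Going beyond supports of order $\log n$ would therefore need a further idea.
\end{rem}

\section{Applications to zero-free columns}
\subsection{Character tables with one zero-free column}
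We use two results from number theory.

(a) (Duke, Rudnick and Sarnak \cite{DRS}; see also \cite{Bo}.) Let $\mathcal Q$ be a nondegenerate indefinite integral ternary quadratic form. Let $m\ne0$ be represented by $\mathcal Q$ over $\Z$, and suppose that $-m\det\mathcal Q$ is not a square. Then the number of integer solutions of $\mathcal Q=m$ of norm at most $Z$ is asymptotic to a positive multiple of $Z$.

(b) (Nair \cite{N}.) Let $G\in\Z[z]$ have nonzero discriminant and no fixed prime divisor, and let $\omega(p)$ be its number of roots modulo $p$. Let $f\ge0$ be multiplicative, with $f(p^l)\le C^l$ for some $C$ and $f(m)\ll_\eta m^\eta$ for all $\eta>0$. Then
\begin{align*}
\sum_{1\le z\le Z}f(|G(z)|)\ll Z\prod_{p\le Z}\Big(1-\frac{\omega(p)}p\Big)\exp\Big(\sum_{p\le Z}\frac{f(p)\omega(p)}p\Big).
\end{align*}

Values of quadratic polynomials represented by a binary form were studied by Friedlander and Iwaniec \cite{FI}. The following bound, for which we claim no novelty, is enough for our purpose.

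\begin{lem}\label{l:tri}
For large $X$ there are $\gg X^{1/2}(\log X)^{-0.696}$ triangular numbers $N\le X$ such that $3N+1$ is Loeschian.
\end{lem}
\begin{proof}
Write $N=(z^2-1)/8$ with $z$ odd, so that $3N+1=(3z^2+5)/8$. The number of representations of $m$ by $x^2+xy+y^2$ is $6\tau(m)$, where $\tau(m)=\sum_{d\mid m}\big(\frac d3\big)$. The form $8(x^2+xy+y^2)-3z^2$ has determinant $-144$ and represents $5$, necessarily with $z$ odd. Since $720$ is not a square, (a) gives
\begin{align*}
\sum_{z\le Z,\ z\text{ odd}}\tau\big((3z^2+5)/8\big)\gg Z.
\end{align*}

Put $\varepsilon=1/100$. Apply (b) with $G=3z^2+5$ and $f(m)=\tau(m')^{1+\varepsilon}$, where $m'$ is the odd part of $m$. For $p>5$ we have $\omega(p)=1+\big(\frac{-15}p\big)$, and $f(p)$ is $2^{1+\varepsilon}$ or $0$ according as $p\equiv1$ or $2\pmod3$. Since $\tau(m)\le\tau(m')$, Mertens' theorem for arithmetic progressions yields
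\begin{align*}
\sum_{z\le Z,\ z\text{ odd}}\tau\big((3z^2+5)/8\big)^{1+\varepsilon}\ll Z(\log Z)^{2^\varepsilon-1}.
\end{align*}
By H\"older's inequality, the number of nonzero terms is $\gg Z(\log Z)^{-(2^\varepsilon-1)/\varepsilon}$. As $(2^\varepsilon-1)/\varepsilon<0.696$, the lemma follows with $Z=X^{1/2}$.
\end{proof}

\begin{thm}\label{t:count}
For large $X$, the number of $n\le X$ with $D(n)=1$ is $\gg X^{1/2}(\log X)^{3/10}$.
\end{thm}
\begin{proof}
Let $N\in[X^{1/2},X/2]$ be triangular with $3N+1$ Loeschian, and let
\begin{align*}
n=N+6j,\qquad0\le j\le\frac{c_0\log X}{24\log\log X}.
\end{align*}
There are both a $2$-core and a $3$-core of size $N$, so $w_2(n)\le3j$ and $w_3(n)\le2j$. By \eqref{e:known}, a non-vanishing element of $\Sn$ moves at most $12j\le c_0\log n/\log\log n$ points. By Theorem \ref{t:main} it is the identity, so $D(n)=1$.

Triangular numbers in this range differ by at least $X^{1/4}$, so different pairs $(N,j)$ give different $n$. By Lemma \ref{l:tri}, the number of pairs is $\gg X^{1/2}(\log X)^{0.304}/\log\log X$.
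\end{proof}

\begin{exmp}
The mere infinitude of the $n$ with $D(n)=1$ has an elementary proof. The map $(z,y)\mapsto(5z+8y,3z+5y)$ preserves $8y^2-3z^2$. Starting from $(1,1)$, it produces infinitely many triangular numbers $N=(z^2-1)/8$ with $3N+1=y^2$, namely $0,21,2080,\ldots$. For the positive ones, \eqref{e:known} already gives $D(N)=1$. Theorem \ref{t:main} shows further that, for any fixed $j$ and all large $N$ in this sequence,
\begin{align*}
D(N)=D(N+6)=\cdots=D(N+6j)=1.
\end{align*}
\end{exmp}

\subsection{Non-vanishing elements of odd order}
Using a theorem of Matom\"aki and Radziwi\l\l, it is shown in \cite[Prop.~6.1]{DHLO} that for $1<\theta<3/2$, $X\geq3$ and every integer $Y\ge1$,
\begin{align}\label{e:tail}
\#\{n\le X:w_3(n)>Y\}\ll_\theta Y+X(\log X)^{\frac56(\theta-1)}Y^{1-\theta}.
\end{align}

\begin{cor}\label{t:odd}
Let $\varepsilon>0$. For all but $O_\varepsilon\big(X(\log X)^{-1/12+\varepsilon}\big)$ integers $n\le X$, the identity is the only non-vanishing element of odd order in $\Sn$ and in $\An$.
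\end{cor}
\begin{proof}
By \cite[Lemma 3.1]{MT} it suffices to treat $\Sn$. Let $X$ be large and $X^{1/2}\le n\le X$. By \eqref{e:known}, a non-trivial non-vanishing element of odd order has type $(3^a,1^{n-3a})$ with $1\le a\le w_3(n)$. Theorem \ref{t:main} gives $3a>c_0\log n/\log\log n$. Hence $w_3(n)>Y$, where $Y=\lfloor c_0\log X/(6\log\log X)\rfloor$. Now apply \eqref{e:tail} with $\theta$ close to $3/2$.
\end{proof}

\section{Appendix}
{\em Proof of \eqref{e:trees}:} For $l=1$ only the identity permutation gives a tree, so let $l\ge2$. Root the tree at the first block, and mark the $i$th block by a variable $y_i$ for $i\ge2$. Let $U$ be the generating function of what can be attached at one point of a block. The cycle through that point passes through an ordered sequence of further blocks. It meets such a block $i$ in one of its $k_i$ points, and a structure of the same kind is attached at each of the other $k_i-1$ points. Thus
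\begin{align*}
U=\Big(1-\sum_{i\ge2}k_iy_iU^{k_i-1}\Big)^{-1},\qquad\text{that is,}\qquad U=1+\sum_{i\ge2}k_iy_iU^{k_i}.
\end{align*}
The required number is the coefficient of $y_2\cdots y_l$ in $U^{k_1}$. By Lagrange inversion, the part of $U^{k_1}$ of degree $l-1$ in the $y_i$ is
\begin{align*}
\frac1{(l-1)!}\,\frac{d^{l-2}}{dz^{l-2}}\Big(k_1z^{k_1-1}\Big(\sum_{i\ge2}k_iy_iz^{k_i}\Big)^{l-1}\Big)\Big|_{z=1}.
\end{align*}
The coefficient of $y_2\cdots y_l$ is therefore
\begin{align*}
k_1\cdots k_l\,\frac{d^{l-2}}{dz^{l-2}}z^{K-1}\Big|_{z=1}=k_1\cdots k_l\,\frac{(K-1)!}{(K-l+1)!}.
\end{align*}
\hfill$\Box$

\end{document}
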